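\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\given}{\,|\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{claim}{Claim}

\title{Gaussian approximation with relative error\\ for trajectories of inhomogeneous random walks}
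\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the Koml\'os--Major--Tusn\'ady approximation so that it applies to events of arbitrarily small probability. For walks on $\Z^d$ with independent, not necessarily identically distributed increments having exponential moments, we show that its additive error $n^{-p}$ can be multiplied by the Gaussian concentration function of the event. As a consequence, the walk and its Gaussian counterpart give the same probability to every symmetric convex set of trajectories, up to a factor $1\pm n^{-p}$ and an enlargement of the set by $O(\log n)$. This order of enlargement is optimal. After a time-dependent tilt, we obtain a comparison for one-dimensional bridges between two arbitrary barriers in the large deviation regime. For a single barrier, with no regularity at all, it determines the probability up to a polynomial factor. The bounds hold at finite times, uniformly over events and increment sequences.
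\end{abstract}

\section{Introduction and main results}

\subsection{Motivations and existing results}

Let $X_1,\dots,X_n$ be independent $\Z^d$-valued random variables. Write $S$ for the associated walk, $Z=S-E(S)$ for its centred version, and $G$ for the Gaussian walk with the same covariances as $Z$. Problems about interfaces, polymers and branching walks often reduce to estimating $P(Z\in A)$ for a very unlikely set $A$ of trajectories. Even if the original increments are i.i.d., they stop being so once they are tilted to follow a curved barrier.

For this reason, Ott and Velenik~\cite{OV1} proved a collection of finite-time estimates that are uniform over a class of increment laws: positivity, small balls, excursions below a ceiling, and tails. Each event has its own proof, the walls are flat, and the constants in the exponents of the upper and lower bounds do not match. One would like to have a single principle which says that any such probability may be computed for $G$.

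The classical tool is the approximation of Koml\'os, Major and Tusn\'ady (KMT)~\cite{KMT}. It was extended to non-identical laws by Sakhanenko~\cite{Sak}, and to higher dimensions by Einmahl~\cite{Ein} and Zaitsev~\cite{Zai}; see~\cite{DW} for bridges. If $A^r$ denotes the closed $r$-neighbourhood of $A$ in the supremum norm, it gives
\begin{equation}\label{eq:KMT}
P(Z\in A)\leq P(G\in A^r)+n^{C}e^{-cr},
\end{equation}
and the same with $Z$ and $G$ exchanged. The error is additive, so an event of probability $e^{-N}$ requires $r\gtrsim N$. For a tube of width $\lambda$, one has $N\asymp n/\lambda^2$, and~\eqref{eq:KMT} stops being useful at $\lambda\asymp n^{1/3}$. That is precisely the scale of a walk pressed against a curved obstacle.

Beyond this point, the results we know concern particular events. Mogulskii's theorem~\cite{Mog} and its inhomogeneous versions~\cite{Mal,LH} give the leading order of the logarithm for small tubes, by cutting time into blocks. For a macroscopic, strictly concave $C^2$ obstacle, the correction to the large deviation estimate is shown in~\cite{OV2} to be $e^{-\Theta(n^{1/3})}$; degenerate obstacles are considered there for Gaussian steps only. Much finer results are available for flat or slowly moving walls~\cite{DSW,DTW}, where the probabilities are only polynomially small.

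We prove here a form of~\eqref{eq:KMT} whose error is relative, with $r$ of order $\log n$ however small the probability is. We do not know of an earlier result of this type.

\subsection{Main results and roadmap to the paper}

We assume that the increments have uniform exponential moments and are uniformly aperiodic (Section~\ref{sec:setup}). For $d=1$, this includes the class used for the local estimates of~\cite{OV1}. Below, $p\geq1$ is arbitrary, $n\geq n_0$ and $r=C\log n$, where $C$ and $n_0$ depend only on $p$ and on the class.

\subsubsection{Arbitrary events}

Let $\calQ(A)=\sup_yP(G\in A+y)$, the supremum being over all deterministic trajectories $y$. Then, for every closed set $A$,
\begin{equation}\label{eq:main}
\begin{aligned}
P(G\in A)&\leq P(Z\in A^r)+n^{-p}\,\calQ(A),\\
P(Z\in A)&\leq P(G\in A^r)+n^{-p}\,\calQ(A^r).
\end{aligned}
\end{equation}
Replacing $\calQ$ by $1$ gives back the KMT estimate. Theorem~\ref{thm:main} contains~\eqref{eq:main}, together with versions for bridges and for general weights.

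\subsubsection{Convex events}

If $A$ is also convex and symmetric, then $\calQ(A)=P(G\in A)$, so that
\begin{equation}\label{eq:convex}
P(Z\in A^r)\geq(1-n^{-p})P(G\in A),\qquad
P(Z\in A)\leq(1+n^{-p})P(G\in A^r).
\end{equation}
Thus Gaussian small-ball estimates transfer to the walk for every seminorm dominated by the supremum norm. Symmetry can be replaced by a condition on the Gaussian barycentre (Theorem~\ref{thm:logconcave}). It also follows that the walk satisfies Anderson's inequality and the Gaussian correlation inequality, up to a logarithmic enlargement (Corollary~\ref{cor:GCI}), and that the small-ball bounds of~\cite{OV1} hold with matching exponents for widths $\lambda\gg\log n$ (Corollary~\ref{cor:ball}).

\subsubsection{Tubes and barriers}

In dimension one, we treat bridges between two arbitrary barriers, including in the large deviation regime (Theorem~\ref{thm:tube}). Here is the outcome for one barrier and i.i.d.\ steps with log-Laplace transform $H$. Let $a_1,\dots,a_{n-1}$ be any real numbers, let $v\in\Z$, and let $\gamma$ be the smallest concave path from $(0,0)$ to $(n,v)$ lying above $a$. Suppose that $\gamma_k-\gamma_{k-1}=H'(\theta_k)$, with the $\theta_k$ in a fixed compact subset of the interior of $\{H<\infty\}$. Then
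\begin{multline*}
\ln P(S\geq a,\ S_n=v)=-\sum_{k=1}^n\bigl(\theta_kH'(\theta_k)-H(\theta_k)\bigr)\\
+\ln E\Bigl(e^{-\sum_{k<n}(\theta_k-\theta_{k+1})G^0_k}\,;\ G^0\geq a-\gamma\Bigr)+O(\log n),
\end{multline*}
where $G^0$ is the Gaussian bridge with step variances $H''(\theta_k)$. The error is uniform over all barriers. This is Corollary~\ref{cor:barrier}.

\subsection{Some remarks and open questions}

Sections~\ref{sec:LLT} and~\ref{sec:dyadic} set up the dyadic quantile coupling of~\cite{KMT}, coordinate by coordinate as in~\cite{Ein,Zai}. This part is classical, and we include it because we need a pathwise bound on the error. The new step, in Section~\ref{sec:main}, is the treatment of the event on which the coupling fails. We cut time along a random dyadic partition, chosen by a penalised maximisation like those of~\cite{Don}. The coupling succeeds inside the pieces, while the atypical increments across the pieces are absorbed into an independent \emph{translation} of $G$. The failure event then has relative size $n^{-p}$, measured against translates of the event of interest.

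\begin{remark}
The order $\log n$ is optimal in~\eqref{eq:convex}, by the usual Erd\H{o}s--R\'enyi argument. Take steps uniform on $\{-1,0,1\}$, $\ell=\lceil r\rceil$, and $A=\{z:|z_{k+\ell}-z_k|\leq\ell\ \forall k\}$. Then $P(Z\in A)=1$, whereas $P(G\in A^r)\leq\exp(-\lfloor n/\ell\rfloor e^{-C\ell})$. This tends to $0$ if $1\leq r\leq c\log n$ with $c$ small. For the same steps, the set $\{z_n\geq2n\}$ shows that convexity alone is not enough.
\end{remark}

\begin{remark}
Our results do not resolve distances below $\log n$. In particular, they do not recover the factors $u+1$ of~\cite{OV1} for a starting point $u$ that close to a wall. Two questions remain open: the extension to all real increments with exponential moments, and the description of the barriers for which a bounded enlargement suffices.
\end{remark}

\section{Setup, notations, conventions}\label{sec:setup}

\subsection{Probability measures and walks}

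Fix $d\geq1$ and $\kappa\in(0,1)$. Let $\calM_\kappa$ be the set of laws on $\Z^d$ such that
\[
E(e^{\kappa|X|})\leq1/\kappa,\qquad
|E(e^{\mathrm it\cdot X})|\leq e^{-\kappa|t|^2}\quad\text{for }t\in[-\pi,\pi]^d .
\]
A law with an exponential moment belongs to some $\calM_\kappa$ as soon as the differences of the points in its support generate $\Z^d$. By compactness, each irreducible aperiodic class $\calM^a_{\delta,c}$ of~\cite{OV1} is contained in some $\calM_\kappa$.

Tilting a law of $\calM_\kappa$ by $e^{\theta\cdot X}$, with $|\theta|\leq\kappa/2$, gives a law of $\calM_{\kappa'}$, where $\kappa'=\kappa'(d,\kappa)$. Indeed, if $X'$ is an independent copy of $X$,
\[
1-|E(e^{\mathrm it\cdot X})|^2=E\bigl(1-\cos(t\cdot(X-X'))\bigr)\geq c|t|^2 .
\]
For $R$ large, the event $\{|X|,|X'|\leq R\}$ alone contributes at least $c|t|^2/2$, and on it the tilt changes probabilities by a bounded factor.

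Until Section~\ref{sec:tubes}, $X_1,\dots,X_n$ are independent with laws in $\calM_\kappa$, and $S_0=0$. The eigenvalues of the covariance matrices $\Sigma_i$ of the $X_i$ are bounded away from $0$ and $\infty$. We write $\varphi_\Sigma$ for the centred Gaussian density with covariance $\Sigma$.

\subsection{Paths}

Let $\bbW$ be the space of paths $z=(z_0,\dots,z_n)$ in $\R^d$ with $z_0=0$, and let $\bbW^0=\{z\in\bbW:z_n=0\}$. Set $\Delta z_i=z_i-z_{i-1}$, $\|z\|=\max_k|z_k|$, and
\[
\langle y,z\rangle=\sum_{i=1}^n\Delta y_i\cdot\Sigma_i^{-1}\Delta z_i .
\]
The walk $G$ is the standard Gaussian vector of $(\bbW,\langle\cdot,\cdot\rangle)$.

Intervals are sets of integers $I=(j,k]$. We write $z(I)=z_k-z_j$, $B_I=\sum_{i\in I}\Sigma_i$ and $B=B_{(0,n]}$. For a family $\calP$ of disjoint intervals, put
\[
\calE(z;\calP)=\sum_{I\in\calP}\frac{|z(I)|^2}{|I|}.
\]
If $\calP$ is a partition of $(0,n]$, let $\Pi_\calP z$ be the path with increments $\Sigma_iB_I^{-1}z(I)$ for $i\in I\in\calP$. Then $\Pi_\calP$ is an orthogonal projection of rank $d|\calP|$, and $\langle\Pi_\calP z,\Pi_\calP z\rangle\asymp\calE(z;\calP)$. We set $z^0=z-\Pi_{\{(0,n]\}}z\in\bbW^0$. In particular, $G^0$ is the Gaussian bridge.

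A path $m$ is \emph{$D$-diffusive} if $|m(I)|\leq D\sqrt{|I|}$ for every interval $I$. For a Borel function $f:\bbW\to[0,\infty)$, define
\begin{gather*}
f^{+r}(z)=\sup_{\|y\|\leq r}f(z+y),\qquad f^{-r}(z)=\inf_{\|y\|\leq r}f(z+y),\\
\calQ_m(f)=\sup_y e^{-\langle m,y\rangle}Ef(G+y).
\end{gather*}
Note that $Ef(G)\leq\calQ_m(f)$.

This is the \emph{free setting}. In the \emph{pinned setting}, we fix $v$ with $|v|\leq\sqrt n$ and $P(Z_n=v)>0$. We then replace $\bbW$, $G$, $Z$ and $P$ by $\bbW^0$, $G^0$, $Z^0$ and $P(\cdot\given Z_n=v)$ in these definitions and in the statements.

\subsection{Constants}

The constants $c,C>0$, and those in $O(\cdot)$, may change from line to line. In the proofs of Sections~\ref{sec:setup}--\ref{sec:main} they depend only on $d$ and $\kappa$. Later, they may also depend on the parameters fixed in the statement. We always assume that $n$ is large enough in terms of these parameters.

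\subsection{Two facts about Gaussian walks}

Both lemmas hold in the free and in the pinned setting, with the same proofs.

\begin{lemma}\label{lem:tangent}
If $f$ is log-concave, $Ef(G)>0$, and $m=E(Gf(G))/Ef(G)$ is its barycentre, then $\calQ_m(f)=Ef(G)$.
\end{lemma}
\begin{proof}
A convolution of log-concave functions is log-concave~\cite{Pre}. Hence
\[
y\mapsto\ln Ef(G+y)=\ln E\bigl(f(G)e^{\langle y,G\rangle-\langle y,y\rangle/2}\bigr)
\]
is concave. Its gradient at $0$ is $m$, and it lies below its tangent plane.
\end{proof}

\begin{lemma}\label{lem:inflate}
For any Borel $f\geq0$, any $D$-diffusive $m$, any partition $\calP$ and any $T\geq0$,
\[
E\bigl(f(G);\ \calE(G;\calP)>T\bigr)\leq e^{C(1+D^2)|\calP|-cT}\calQ_m(f).
\]
\end{lemma}
\begin{proof}
Let $q\leq d|\calP|$ be the rank of $\Pi=\Pi_\calP$. Weighting by $e^{\langle\Pi G,\Pi G\rangle/4}$ doubles the variance on the range of $\Pi$. So, if $G'$ is an independent copy of $G$,
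\[
E\bigl(f(G)e^{\langle\Pi G,\Pi G\rangle/4}\bigr)=2^{q/2}Ef(G+\Pi G')\leq2^{q/2}e^{\langle\Pi m,\Pi m\rangle/2}\calQ_m(f).
\]
It remains to use $\calE(m;\calP)\leq D^2|\calP|$ and Markov's inequality.
\end{proof}

\section{Local limit theorem and quantile coupling}\label{sec:LLT}

Let $U$ be a centred random vector with values in a translate of $\Z^{d'}$, $d'\leq2d$, and let $\Lambda(\theta)=\ln E(e^{\theta\cdot U})$. We call $U$ \emph{$M$-regular} if, for a constant $\kappa_1>0$ depending only on $d$ and $\kappa$:
\begin{itemize}
\item $\Lambda$ is analytic and bounded by $M/\kappa_1$ on the complex ball $|\theta|\leq\kappa_1$;
\item $|E(e^{(\theta+\mathrm it)\cdot U})|\leq e^{\Lambda(\theta)-\kappa_1M|t|^2}$ for real $|\theta|\leq\kappa_1$ and $t\in[-\pi,\pi]^{d'}$.
\end{itemize}
For real $|\theta|\leq\kappa_1/2$, the eigenvalues of $\Lambda''(\theta)$ are then of order $M$, and $\Lambda'''(\theta)=O(M)$. Subvectors of $U$ are $M$-regular. So are its recentred tilts by $|\theta|\leq\kappa_1/4$, with a smaller constant.

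The vector $Z(I)$ is $|I|$-regular. If $J'\subset J$ and $|J|/3\leq|J'|\leq2|J|/3$, then $(Z(J),Z(J'))$ is $|J|$-regular. Indeed, its tilted characteristic function at $(t_1,t_2)$ has modulus at most $\exp(-c|J|(|t_1+t_2|_*^2+|t_1|_*^2))$, where $|\cdot|_*$ is the distance to $2\pi\Z^d$.

\begin{lemma}\label{lem:LLT}
There is $\epsilon_1>0$ such that, if $M$ is large and $U$ is $M$-regular with covariance $\Sigma$, then for every point $x$ of its lattice with $|x|\leq\epsilon_1M$,
\[
P(U=x)=\varphi_\Sigma(x)\exp\bigl(O(M^{-1/2}+|x|^3M^{-2})\bigr).
\]
In particular, $cM^{-d'/2}e^{-C|x|^2/M}\leq P(U=x)\leq CM^{-d'/2}e^{-c|x|^2/M}$.
\end{lemma}
\begin{proof}
There is a $\theta$ with $\Lambda'(\theta)=x$ and $|\theta|\leq C|x|/M$. By Fourier inversion,
\[
P(U=x)=\frac{e^{\Lambda(\theta)-\theta\cdot x}}{(2\pi)^{d'}}\int_{[-\pi,\pi]^{d'}}\frac{E(e^{(\theta+\mathrm it)\cdot U})}{e^{\Lambda(\theta)+\mathrm it\cdot x}}\,dt .
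\]
For $|t|\leq M^{-1/3}$, the integrand is $e^{-t\cdot\Lambda''(\theta)t/2}(1+O(M|t|^3))$. Elsewhere its modulus is at most $e^{-\kappa_1M^{1/3}}$. So the integral equals $(2\pi)^{d'/2}(\det\Lambda''(\theta))^{-1/2}(1+O(M^{-1/2}))$. Finally, Taylor's formula gives
\[
\det\Lambda''(\theta)=e^{O(|x|/M)}\det\Sigma,\qquad
\theta\cdot x-\Lambda(\theta)=\tfrac12x\cdot\Sigma^{-1}x+O(|x|^3M^{-2}),
\]
and $|x|/M\leq M^{-1/2}+|x|^3M^{-2}$.
\end{proof}

The next lemma is a conditional quantile inequality; see~\cite{MZ} for a survey of such bounds.

\begin{lemma}\label{lem:quantile}
There is $\epsilon\in(0,\min(1,\epsilon_1))$ such that the following holds for large $M$. Let $U=(V,W)$ be $M$-regular, where $V$ may be empty, and let $\sfA V$ be the linear regression of $W$ on $V$. There is a centred Gaussian vector $N$, which is a function of $U$ and of auxiliary independent variables, such that:
\begin{itemize}
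\item $N$ is independent of $V$ and has the same covariance as $W-\sfA V$;
\item with $u=\min(|U|,|V|+|N|)$, on the event $\{u\leq\epsilon M\}$,
\[
|W-\sfA V-N|\leq C(1+u^2/M).
\]
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{Suppose first that $W$ is scalar.} Let $F(\cdot\given V)$ be its conditional distribution function, let $\Phi$ be the standard normal one, and put $\bar\Phi=1-\Phi$. Choose $\Phi(\zeta)$ uniformly between $F(W-\given V)$ and $F(W\given V)$. Then $\zeta$ is standard normal and independent of $V$. Set $N=s_0\zeta$, where $s_0^2$ is the variance of $W-\sfA V$.

Condition on $V=v$, with $|v|/M$ small. Tilting in the $V$-coordinates does not change the conditional law of $W$. Choose the tilt under which $V$ has mean $v$; its size is $O(|v|/M)$. Under it, let $\mu$ be the mean of $W$, and $s^2\asymp M$ the variance of its regression residual. By Taylor's formula,
\begin{equation}\label{eq:mus}
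\mu=\sfA v+O(|v|^2/M),\qquad s=s_0+O(|v|/\sqrt M).
\end{equation}
Apply Lemma~\ref{lem:LLT} to the tilted versions of $U$ and $V$. For a small $\epsilon_2>0$ and lattice points $\mu+xs$ with $|x|\leq\epsilon_2s$, we get
\[
P(W=\mu+xs\given V=v)=s^{-1}\varphi_1(x)\,e^{O((1+|x|^3)/s)} .
\]
By Chernoff's bound, the remaining values have conditional probability at most $CM^{d}e^{-cM}$.

We sum these estimates by comparison with the integrals of $\varphi_1(x+w)e^{\pm C(1+x^3+w^3)/s}$ over $w\geq0$. If $\epsilon_2$ is small, the term $Cw^3/s$ is at most $w^2/4$ in the relevant range. Since $\varphi_1(x+w)=\varphi_1(x)e^{-xw-w^2/2}$, this term changes the integrals by a factor $1+O(1/s)$. Hence, for $0\leq x\leq\epsilon_3s$ with $\epsilon_3$ small enough,
\[
P\bigl(\pm(W-\mu)\geq xs\given V=v\bigr)=\bar\Phi(x)\,e^{O((1+x^3)/s)},
\]
and the same holds with a strict inequality. Now $-(\ln\bar\Phi)'(x)\geq c(1+|x|)$ for $x\geq-1$. So all these probabilities lie between $\bar\Phi(x+\delta)$ and $\bar\Phi(x-\delta)$, where $\delta=C(1+x^2)/s$. Decreasing $\epsilon_3$, we may assume that $\delta\leq(1+x)/2$.

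By the definition of $\zeta$, it follows that
\[
|W-\mu-s\zeta|\leq C\bigl(1+|W-\mu|^2/s^2\bigr)\qquad\text{if }|W-\mu|\leq\epsilon_3s^2,
\]
and that $|\zeta|>\epsilon_3s/3$ otherwise. In the first case, $1+|\zeta|$ and $1+|W-\mu|/s$ are comparable. Together with~\eqref{eq:mus}, this proves the lemma for scalar $W$.

\medskip\noindent\textbf{Consider now the general case.} Apply the scalar case successively to $W_j$ given $V^{(j)}=(V,W_1,\dots,W_{j-1})$. This yields regression residuals $\rho_j$ and Gaussian variables $\nu_j$, the latter being independent of each other and of $V$. We have $W-\sfA V=\mathsf L\rho$, where $\mathsf L$ is lower triangular and $\mathsf L,\mathsf L^{-1}$ are bounded. Set $N=\mathsf L\nu$, which has the required covariance.

If $u=|U|$, then $|(V^{(j)},W_j)|\leq u$ for all $j$. If $u=|V|+|N|$, then $|\nu_j|\leq Cu$, and induction on $j$ with the scalar case gives $|V^{(j)}|\leq C(1+u)$. In both cases, for $\epsilon$ small, $|\rho_j-\nu_j|\leq C(1+u^2/M)$ for all $j$.
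\end{proof}

\section{The dyadic coupling}\label{sec:dyadic}

Let $h=\lceil\log_2n\rceil$ and $L=2Kh$, where $K$ is a large integer to be chosen later. Starting from the root $(0,n]$, split every interval $J$ with $|J|\geq2L$ into a left child $J'$ of size $\lfloor|J|/2\rfloor$ and a right child $J''$. This produces a binary tree of \emph{nodes}, of depth at most $h-2$. Its \emph{leaves} have sizes in $[L,2L)$.

For nodes $J\subset I$, let $\calC(I,J)$ be the partition of $I$ formed by $J$ and by the siblings of the nodes $\tilde J$ with $J\subset\tilde J\subsetneq I$. It has at most $h-1$ elements.

\begin{lemma}\label{lem:chain}
Let $I$ be a node, $I_0\subset I$ a leaf, and $z$ a path. Then
\[
\sum_{J:\ I_0\subsetneq J\subset I}\frac{|z(J)|^2+|z(J')|^2}{|J|}\leq C\,\calE(z;\calC(I,I_0)).
\]
\end{lemma}
\begin{proof}
Each $J$ in the sum, as well as $J'$, is a union of elements $\tilde J$ of $\calC(I,I_0)$, and the sizes of these elements decrease geometrically. By Cauchy--Schwarz, the term indexed by $J$ is at most $C|J|^{-1/2}\sum_{\tilde J\subset J}|z(\tilde J)|^2|\tilde J|^{-1/2}$. Now sum over $J\supset\tilde J$.
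\end{proof}

For an internal node $J$, set $R_J(z)=z(J')-B_{J'}B_J^{-1}z(J)$. Let $\sfT_J$ be the matrix-valued path with increments $\Sigma_iB_{J'}^{-1}$ on $J'$, $-\Sigma_iB_{J''}^{-1}$ on $J''$, and $0$ elsewhere. It vanishes outside $J$, and its increments are $O(1/|J|)$. Let $\sfT_*$ have increments $\Sigma_iB^{-1}$, and put $\beta(z)=z-\Pi_{\mathrm{leaves}}z$.

Splitting $J$ into its children adds $\sfT_JR_J(z)$ to the projection of $z$. So, for any partition $\calP$ of $(0,n]$ into nodes,
\begin{equation}\label{eq:expansion}
z=\Pi_\calP z+\sum_{J\preceq\calP}\sfT_JR_J(z)+\beta(z),
\end{equation}
where $J\preceq\calP$ means that $J$ is internal and contained in an element of $\calP$. The terms are orthogonal, hence independent when $z=G$.

Apply Lemma~\ref{lem:quantile} to $(V,W)=(Z(J),Z(J'))$ for each internal node $J$, and call the resulting Gaussian vector $N_J$. Apply it also to $W=Z_n$, with $V$ empty, to obtain $N_*$. We use independent auxiliary variables each time. Let $\beta$ have the law of $\beta(G)$ and be independent of everything else. From now on,
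\[
G=\sfT_*N_*+\sum_J\sfT_JN_J+\beta,\qquad e_*=|Z_n-N_*|,\qquad e_J=|R_J(Z)-N_J| .
\]

\begin{lemma}\label{lem:indep}
The path $G$ is the Gaussian walk. For any partition $\calP$ into nodes, $G-\Pi_\calP G$ is independent of the family formed by the $Z(I)$, $I\in\calP$, and by the steps inside those elements of $\calP$ that are leaves.
\end{lemma}
\begin{proof}
Start from this family and split one node $J\preceq\calP$ at a time. Given everything revealed so far, the law of $Z(J')$ is its conditional law given $Z(J)$. Therefore $N_J$ is independent of everything revealed so far. The second assertion follows from~\eqref{eq:expansion}. For the first, take $\calP=\{(0,n]\}$.
\end{proof}

In the pinned setting, we condition on $Z_n=v$ and set $N_*=v$. By Lemma~\ref{lem:indep}, $G^0$ is still the Gaussian bridge, and $Z-G=Z^0-G^0$.

A leaf $I=(j,k]$ is \emph{tame} if $\max_{i\in I}|Z_i-Z_j|\leq\epsilon L/2$, and \emph{wild} otherwise. By Chernoff's bound, there is $c_*=c_*(d,\kappa)>0$ such that, without conditioning,
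\begin{equation}\label{eq:wild}
P(I\text{ is wild})\leq e^{-c_*L}.
\end{equation}

\section{The comparison theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
There is $\epsilon_0=\epsilon_0(d,\kappa)>0$ such that, for any $D\geq0$ and $p\geq1$, there are $C_0$ and $n_0$ with the following property, in both the free and the pinned setting. Let $n\geq n_0$, $r\geq C_0\log n$, and let $X_1,\dots,X_n$ be independent with laws in $\calM_\kappa$. Then, for every Borel $f\geq0$ and every $D$-diffusive $m$,
\begin{equation}\label{eq:LB}
Ef(G)\leq Ef^{+r}(Z)+n^{-p}\calQ_m(f).
\end{equation}
If moreover $\max_i|\Delta m_i|\leq\epsilon_0$, then
\begin{equation}\label{eq:UB}
Ef^{-r}(Z)\leq Ef(G)+n^{-p}\calQ_m(f).
\end{equation}
\end{theorem}

Taking $m=0$, with $f=\ind_A$ in~\eqref{eq:LB} and $f=\ind_{A^r}$ in~\eqref{eq:UB}, gives~\eqref{eq:main}. In the proofs we may assume that $\calQ_m(f)<\infty$.

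\subsection{Lower bound}

\begin{proof}[Proof of~\eqref{eq:LB}]
For $k\in(0,n]$, let $I_0$ be the leaf containing $k$. Let $\calC_k$ be the partition $\calC((0,n],I_0)$, with $I_0$ further cut just after $k$. Set $T=K'h$ and
\[
\calK=\{z:\ \calE(z;\calC_k)\leq T\text{ for all }k\}.
\]
Since $|\calC_k|\leq h$, Lemma~\ref{lem:inflate} and a union bound allow us to fix $K'\geq1$ so that
\begin{equation}\label{eq:notK}
E\bigl(f(G);\ G\notin\calK\bigr)\leq\tfrac12n^{-p}\calQ_m(f).
\end{equation}
We take $K$ much larger than $K'$, so that $T/L$ is small.

\begin{claim}\label{cl:LB}
If $\calE(G;\calC_k)\leq3T$ for all $k$, then for every leaf $I_0$,
\[
|Z(I_0)|^2\leq CTL,\qquad e_*+\sum_{J\supsetneq I_0}e_J\leq CT .
\]
\end{claim}
\begin{proof}
As $N_J=R_J(G)$, Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:Gchain}
\sum_{J\supsetneq I_0}\frac{|G(J)|^2+|N_J|^2}{|J|}\leq CT .
\end{equation}
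In particular, $e_*\leq CT$ by Lemma~\ref{lem:quantile}. We show by induction from the root that $e_J\leq C_*T$, for a constant $C_*=C_*(d,\kappa)$. Suppose that this holds for the strict ancestors of a node $J\supset I_0$. Only they, and the term $\sfT_*$, contribute to $Z(J)-G(J)$ in~\eqref{eq:expansion}. Hence
\[
|Z(J)-G(J)|\leq Ce_*+C\sum_{\tilde J\supsetneq J}\frac{|J|}{|\tilde J|}e_{\tilde J}\leq CC_*T\leq\sqrt{TL},
\]
provided $T/L$ is small in terms of $C_*$. If $J=I_0$, this gives the first bound of the claim. Otherwise, $|Z(J)|+|N_J|\leq C\sqrt{T|J|}\leq\epsilon|J|$, and Lemma~\ref{lem:quantile} yields
\[
e_J\leq C\Bigl(1+\frac{|G(J)|^2+|N_J|^2+TL}{|J|}\Bigr).
\]
The constant here does not depend on $C_*$, so~\eqref{eq:Gchain} closes the induction. Summing over $J$, and using $\sum_JL/|J|\leq C$, gives the second bound.
\end{proof}

Given $G$ and the increments of $Z$ over the leaves, the pieces of $Z$ inside the leaves are independent bridges. Suppose that $G\in\calK$. By Claim~\ref{cl:LB}, Lemma~\ref{lem:LLT} and~\eqref{eq:wild}, each leaf is wild with conditional probability at most
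\[
CL^{d/2}e^{CT-c_*L}\leq\tfrac12n^{-p-1},
\]
if $K$ is large. If no leaf is wild, then $\|\beta(Z)\|\leq CL$. The definition of $\calK$ gives $\|\beta(G)\|\leq C\sqrt{TL}$. So~\eqref{eq:expansion} and Claim~\ref{cl:LB} imply $\|Z-G\|\leq CL\leq r$, for a suitable $C_0$. Therefore
\[
Ef^{+r}(Z)\geq(1-\tfrac12n^{-p})E\bigl(f(G);\ G\in\calK\bigr),
\]
which together with~\eqref{eq:notK} proves~\eqref{eq:LB}.

In the pinned setting, use~\eqref{eq:notK} for $G^0$. Since $|v|\leq\sqrt n$, the event $G^0\in\calK$ implies $\calE(G;\calC_k)\leq2T+C\leq3T$ for all $k$. The rest of the proof is unchanged.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of~\eqref{eq:UB}]
We start with the free setting. Give each node a weight, and each partition of $(0,n]$ into nodes a score:
\[
w(J)=\begin{cases}3L&\text{if $J$ is a wild leaf},\\
\min\bigl(|Z(J)|^2/|J|,\,L\bigr)&\text{otherwise},\end{cases}
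\qquad \mathrm{Sc}(\calP)=\sum_{I\in\calP}\bigl(w(I)-K\bigr).
\]
Let $\calP^*$ maximise the score, ties being broken by a fixed rule. Let $\calW^*$ be the set of wild leaves belonging to $\calP^*$. For a set $\calW$ of leaves, let $\beta^\calW(Z)$ be equal to $\beta(Z)$ on these leaves and to $0$ elsewhere.

Finally, set $\Omega_0=\{\|\beta\|\leq L\}$. This event is independent of $Z$, and $P(\Omega_0^c)\leq Cne^{-cL}$.

\begin{claim}\label{cl:pieces}
Every $I\in\calP^*\setminus\calW^*$ satisfies $|Z(I)|\leq\epsilon|I|$. Moreover, on $\Omega_0$,
\[
\bigl\|Z-\Pi_{\calP^*}Z-\beta^{\calW^*}(Z)-(G-\Pi_{\calP^*}G)\bigr\|\leq CL .
\]
\end{claim}
\begin{proof}
On the elements of $\calP^*$ that are leaves, both assertions follow from the definitions. Let $I\in\calP^*$ be internal. Replacing $I$ by $\calC(I,J)$ does not increase the score. So, for every node $J\subset I$,
\begin{equation}\label{eq:optimal}
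\sum_{\tilde J\in\calC(I,J)}w(\tilde J)\leq w(I)+Kh\leq\tfrac32L .
\end{equation}
In particular, $I$ contains no wild leaf. Hence $|Z(J)|\leq\epsilon|J|/2$ for all nodes $J\subset I$.

By~\eqref{eq:optimal}, two siblings inside $I$ cannot both have weight $L$. So every internal $J\subset I$ has a child over which the increment of $Z$ is at most $\sqrt{L|J|}$ in norm. Continuing in the other child until we reach a leaf, we get
\[
|Z(J)|\leq\sum_{j\geq0}\sqrt{L(2/3)^j|J|}+L\leq C\sqrt{L|J|}.
\]
Thus $|Z(J)|^2/|J|\leq Cw(J)$ for all $J\subset I$. Using~\eqref{eq:optimal} again, $\calE(Z;\calC(I,I_0))\leq CL$ for every leaf $I_0\subset I$. Lemmas~\ref{lem:quantile} and~\ref{lem:chain} now give
\[
\sum_{I_0\subsetneq J\subset I}e_J\leq Ch+CL\leq CL,
\]
and we conclude by~\eqref{eq:expansion}.
\end{proof}

Let $\mathrm{Good}=\{\mathrm{Sc}(\calP^*)\leq L/4\}$. On this event, the weights in any partition $\calC((0,n],I_0)$ add up to at most $L/4+Kh<L$. So no leaf is wild, and $\calE(Z;\calC((0,n],I_0))\leq L$ for every leaf $I_0$. As in the proof of the claim, $\|Z-G\|\leq CL$ on $\mathrm{Good}\cap\Omega_0$. For a suitable $C_0$, this gives
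\begin{equation}\label{eq:good}
P(\Omega_0)\,E\bigl(f^{-r}(Z);\ \mathrm{Good}\bigr)\leq Ef(G).
\end{equation}

The next claim controls the complement. It is the step in which atypical increments become translations of $G$.

\begin{claim}\label{cl:translate}
There are $\eta,\epsilon_0>0$, depending only on $d$ and $\kappa$, and $C_D$, depending also on $D$ but not on $K$, with the following property. For any partition $\calP$ into $q$ nodes and any set $\calW\subset\calP$ of leaves,
\[
P(\Omega_0)\,E\Bigl(f^{-r}(Z)\prod_{I\in\calP}e^{\eta w(I)};\ \calP^*=\calP,\ \calW^*=\calW\Bigr)\leq C_D^q\,\calQ_m(f).
\]
\end{claim}
\begin{proof}
For $x=(x_I)_{I\in\calP}\in\R^{dq}$, let $\Pi x$ be the path in the range of $\Pi_\calP$ with increments $x_I$. Let $Q(x)$ be the set of $x'$ such that all the partial sums of $x'-x$, taken in chronological order, belong to $[0,1)^d$. These cells have volume $1$, and they are disjoint for distinct values $x$ of $(Z(I))_{I\in\calP}$. For $x'\in Q(x)$, we have $|x'_I-x_I|\leq\sqrt d$ and $\|\Pi x'-\Pi x\|\leq C$.

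By Claim~\ref{cl:pieces}, on $\Omega_0\cap\{\calP^*=\calP,\calW^*=\calW\}$ and with $x=(Z(I))_{I\in\calP}$,
\[
f^{-r}(Z)\leq\int_{Q(x)}f\bigl(G-\Pi_\calP G+\Pi x'+\beta^\calW(Z)\bigr)\,dx'.
\]
We now drop this event. We retain only that the leaves in $\calW$ are wild, and that $|x_I|\leq\epsilon|I|$ for $I\notin\calW$. By Lemma~\ref{lem:indep}, we can then integrate out $G-\Pi_\calP G$. Put $F(y)=Ef(G-\Pi_\calP G+y)$, and condition on the steps in the leaves of $\calW$. What remains is at most
\begin{equation}\label{eq:sum}
e^{3\eta L|\calW|}\sum_{(x_I)_{I\notin\calW}}\ \prod_{I\notin\calW}\Bigl(P(Z(I)=x_I)\,e^{\eta|x_I|^2/|I|}\Bigr)\int_{Q(x)}F\bigl(\Pi x'+\beta^\calW(Z)\bigr)\,dx',
\end{equation}
where the sum is restricted to $|x_I|\leq\epsilon|I|$.

By Lemma~\ref{lem:LLT}, if $\eta$ is small and $\lambda=\lambda(d,\kappa)$ is large, then for $x'\in Q(x)$,
\begin{align*}
P(Z(I)=x_I)\,e^{\eta|x_I|^2/|I|}&\leq C\varphi_{(1+\lambda)B_I}(x'_I)&&\text{for }I\notin\calW,\\
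1&\leq CL^{d/2}\varphi_{B_I}(x'_I-x_I)&&\text{for }I\in\calW .
\end{align*}
Insert these bounds in~\eqref{eq:sum}. As the cells are disjoint, the sum of the integrals is at most a single integral over $\R^{dq}$. The product of Gaussian densities in that integral is the density of the vector with entries $G(I)+Y_I$ for $I\notin\calW$ and $G(I)+x_I$ for $I\in\calW$. Here the $Y_I$ are centred Gaussians with covariances $\lambda B_I$, independent of each other and of $G$.

Set $Y_I=0$ for $I\in\calW$. Let $Z^\calW$ be the path that has the steps of $Z$ on the leaves of $\calW$ and zero steps elsewhere. Treating $Z^\calW$ as fixed, we have bounded~\eqref{eq:sum} by
\[
C^q\bigl(L^{d/2}e^{3\eta L}\bigr)^{|\calW|}\,Ef\bigl(G+\Pi Y+Z^\calW\bigr)
\leq C^q\bigl(L^{d/2}e^{3\eta L}\bigr)^{|\calW|}\,E\bigl(e^{\langle m,\Pi Y\rangle}\bigr)\,e^{\langle m,Z^\calW\rangle}\calQ_m(f).
\]
Since $m$ is $D$-diffusive,
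\[
E\bigl(e^{\langle m,\Pi Y\rangle}\bigr)=\prod_{I\notin\calW}\exp\bigl(\tfrac\lambda2\,m(I)\cdot B_I^{-1}m(I)\bigr)\leq e^{CD^2q}.
\]

It remains to integrate over the wild leaves, which are independent. If $\epsilon_0$ is small, the bound $|\Delta m_i|\leq\epsilon_0$, Cauchy--Schwarz and~\eqref{eq:wild} give, for each $I\in\calW$,
\[
E\bigl(e^{\langle m,Z^{\{I\}}\rangle};\ I\text{ is wild}\bigr)\leq e^{C\epsilon_0^2L-c_*L/2}\leq e^{-c_*L/4}.
\]
For $\eta\leq c_*/24$, this compensates the factor $L^{d/2}e^{3\eta L}$.
\end{proof}

On $\mathrm{Good}^c$, we have $1\leq\exp(\eta\,\mathrm{Sc}(\calP^*)-\eta L/4)$. There are at most $4^q$ partitions into $q$ nodes, and at most $2^q$ choices of $\calW$ for each. Hence, for $K$ large,
\begin{equation}\label{eq:bad}
\begin{aligned}
P(\Omega_0)\,E\bigl(f^{-r}(Z);\ \mathrm{Good}^c\bigr)&\leq e^{-\eta L/4}\sum_{q\geq1}\bigl(8C_De^{-\eta K}\bigr)^q\calQ_m(f)\\
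&\leq n^{-p-d}\calQ_m(f).
\end{aligned}
\end{equation}
We may also assume that $P(\Omega_0^c)\leq n^{-p-1}$. Adding~\eqref{eq:good} and~\eqref{eq:bad} proves~\eqref{eq:UB}.

\medskip\noindent\textbf{We finally turn to the pinned setting.} The proof of~\eqref{eq:good} applies under $P(\cdot\given Z_n=v)$, with $Z^0$ and $G^0$. For the complement of $\mathrm{Good}$, extend $f$ to $\bbW$ by $\tilde f(z)=f(z^0)$. Since $\|y^0\|\leq C\|y\|$, we have $f^{-Cr}(z^0)\leq\tilde f^{-r}(z)$. Since $m\in\bbW^0$, we have $\langle m,y\rangle=\langle m,y^0\rangle$, so that $\calQ_m(\tilde f)=\calQ_m(f)$. Apply~\eqref{eq:bad} to $\tilde f$ and divide by $P(Z_n=v)$, which is at least $cn^{-d/2}$ by Lemma~\ref{lem:LLT}. This gives~\eqref{eq:UB}, after increasing $C_0$.
\end{proof}

\section{Trajectory estimates: convex events}

In this section, $n$ and $r$ are as in Theorem~\ref{thm:main}. Combining that theorem with Lemma~\ref{lem:tangent} gives the following.

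\begin{theorem}\label{thm:logconcave}
In the free or the pinned setting, let $f$ be Borel and log-concave, with $Ef(G)>0$. If its barycentre $m$ is $D$-diffusive, then
\[
Ef^{+r}(Z)\geq(1-n^{-p})Ef(G).
\]
If moreover $\max_i|\Delta m_i|\leq\epsilon_0$, then
\[
Ef^{-r}(Z)\leq(1+n^{-p})Ef(G).
\]
\end{theorem}

A symmetric convex set has barycentre $0$, so this proves~\eqref{eq:convex}. In that case Lemma~\ref{lem:tangent} is Anderson's inequality~\cite{And}.

\begin{corollary}\label{cor:GCI}
For closed symmetric convex sets $A_1,A_2\subset\bbW$,
\begin{gather*}
\sup_yP(Z\in A_1+y)\leq(1+3n^{-p})P(Z\in A_1^{2r}),\\
P(Z\in A_1^{2r}\cap A_2^{2r})\geq(1-3n^{-p})P(Z\in A_1)P(Z\in A_2).
\end{gather*}
\end{corollary}
\begin{proof}
By~\eqref{eq:main} and Anderson's inequality, $P(Z\in A_1+y)\leq(1+n^{-p})P(G\in A_1^r)$. The first bound then follows from~\eqref{eq:convex}. Royen's theorem~\cite{Roy} states that symmetric convex sets are positively correlated under any centred Gaussian measure. Apply it to $A_1^r$ and $A_2^r$, and use~\eqref{eq:convex} on both sides.
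\end{proof}

\begin{corollary}\label{cor:ball}
Let $d=1$ and $r=C_0\log n$. Uniformly over $\lambda\geq2r$,
\[
\ln P\Bigl(\max_{k\leq n}|Z_k|\leq\lambda\Bigr)=-\frac{\pi^2B}{8\lambda^2}\Bigl(1+O\Bigl(\frac{\log n}{\lambda}\Bigr)\Bigr)+O(1).
\]
\end{corollary}
\begin{proof}
Embed $G$ in a Brownian motion $W$ on $[0,B]$. The interpolating Brownian bridges are independent of $G$, and they are all bounded by $r$ with probability at least $1/2$. So, by~\eqref{eq:convex},
\[
\tfrac12P\bigl(\sup|W|\leq\lambda-r\bigr)\leq P(\|Z\|\leq\lambda)\leq4P\bigl(\sup|W|\leq\lambda+2r\bigr).
\]
The classical formula
\[
P\bigl(\sup|W|\leq x\bigr)=\frac4\pi\sum_{j\geq0}\frac{(-1)^j}{2j+1}e^{-(2j+1)^2\pi^2B/8x^2}
\]
shows that $P(\sup|W|\leq x)\asymp e^{-\pi^2B/8x^2}$, uniformly in $x>0$.
\end{proof}

\section{Trajectory estimates: tubes and barriers}\label{sec:tubes}

From now on, $d=1$ and we work in the pinned setting.

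\subsection{The barycentre in a tube}

The hypotheses of Theorem~\ref{thm:logconcave} hold automatically for tubes containing the zero path.

\begin{lemma}\label{lem:bary}
Let $f(z)=\prod_{k=1}^{n-1}f_k(z_k)$, where each $f_k:\R\to[0,1]$ is log-concave with $f_k(0)=1$, and suppose that $Ef(G^0)>0$. Then the barycentre $m$ of $f$ is $D$-diffusive, with $D=D(\kappa)$. If moreover all the $f_k$ equal $1$ on $[-R,R]$, with $0<R\leq\sqrt B$, then $\max_i|\Delta m_i|\leq C/R$.
\end{lemma}
\begin{proof}
Let $t_k=B_{(0,k]}$, and let $W$ be a Brownian bridge on $[0,B]$ weighted by $\prod_kf_k(W_{t_k})$. Put $m(t)=E(W_t)$, so that $m(t_k)=m_k$.

For $t$ distinct from the $t_k$, the density of $W_t$ is proportional to $u_tu_t^*$. The function $u_t$ is obtained from a Dirac mass at $0$, placed at time $B$, by alternating Gaussian convolutions with multiplications by the $f_k$ with $t_k>t$. The function $u_t^*$ is obtained in the same way from time $0$. Both are positive and smooth.

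We first show that $g_t=(\ln u_t)'$ satisfies
\begin{equation}\label{eq:drift}
g_t(x)\leq1/x\quad\text{for }x>0,\qquad g_t(x)\geq1/x\quad\text{for }x<0,
\end{equation}
and the same for $g_t^*=(\ln u_t^*)'$. By symmetry, it suffices to show that $u_t(x)/x$ is non-increasing on $(0,\infty)$. This property holds for a centred Gaussian density, and it is preserved under multiplication by $f_k$. It is also preserved under convolution. Indeed, for $x>0$,
\[
\frac{(\varphi_s*u)(x)}{x}=E_x\Bigl(\frac{u(Y_s)}{Y_s}\Bigr)+\frac1x\int_0^\infty\varphi_s(x+y)\bigl(u(y)+u(-y)\bigr)\,dy,
\]
where $Y$ is the three-dimensional Bessel process, which is stochastically increasing in its starting point. This proves~\eqref{eq:drift}.

Let $\phi$ be a function with $\phi'$ bounded and Lipschitz. The heat equations for $u_t$ and $u_t^*$, and an integration by parts, give
\begin{equation}\label{eq:ddt}
\frac d{dt}E\phi(W_t)=E\bigl((\phi'g_t+\tfrac12\phi'')(W_t)\bigr)=-E\bigl((\phi'g_t^*+\tfrac12\phi'')(W_t)\bigr).
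\end{equation}
For $\rho>0$, choose $\phi$ vanishing on $(-\infty,\rho]$, with $\phi'$ increasing linearly from $0$ to $1$ on $[\rho,2\rho]$ and equal to $1$ afterwards. By~\eqref{eq:drift} and the two expressions in~\eqref{eq:ddt}, we get $|\frac d{dt}E\phi(\pm W_t)|\leq2/\rho$.

The function $\psi(x)=x-\phi(x)+\phi(-x)$ satisfies $|\psi|\leq3\rho/2$. Therefore
\[
|m(t)-m(s)|\leq3\rho+4|t-s|/\rho ,
\]
and taking $\rho=\sqrt{|t-s|}$ proves the first assertion.

For the second, we may assume by time reversal that $t\leq B/2$. Subtract from the path the line joining $(t,-R)$ to $(B,0)$. This gives
\[
u_t(x)=\frac{\varphi_{B-t}(x)}{\varphi_{B-t}(x+R)}\,\tilde u_t(x+R),
\]
where $\tilde u_t$ is built from translates of the $f_k$ that still equal $1$ at $0$. By~\eqref{eq:drift} for $\tilde u_t$,
\[
g_t(x)\leq\frac{R}{B-t}+\frac1{x+R}\qquad\text{for }x>-R.
\]
With the symmetric bound, we get $|g_t|\leq4/R$ on $[-R/2,R/2]$. Now take $\rho=R/4$, so that $\psi'$ is supported in this interval. Applying~\eqref{eq:ddt} to $\psi$ yields $|m'(t)|\leq C/R$.
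\end{proof}

\subsection{Two barriers}

Let $H_k(\theta)=\ln E(e^{\theta X_k})$. Fix a compact interval $\Theta$, and assume that the law of $X_k$ tilted by $\theta$ belongs to $\calM_\kappa$ for every $k$ and every $\theta\in\Theta$. For i.i.d.\ steps with span $1$, any compact interval in the interior of $\{H<\infty\}$ is allowed.

Let $v\in\Z$, and let $-\infty\leq a_k\leq b_k\leq\infty$ for $1\leq k<n$. Given $\theta_1,\dots,\theta_n\in\Theta$, set
\[
\gamma_k=\sum_{i\leq k}H_i'(\theta_i),\qquad\alpha_k=\theta_k-\theta_{k+1},\qquad
\calI=\sum_{k=1}^n\bigl(\theta_kH_k'(\theta_k)-H_k(\theta_k)\bigr).
\]
We say that $(\theta_k)$ is \emph{optimal} if $\gamma_n=v$, $a\leq\gamma\leq b$, and
\[
\alpha_k>0\ \Rightarrow\ \gamma_k=a_k,\qquad \alpha_k<0\ \Rightarrow\ \gamma_k=b_k .
\]
These are the first-order conditions for minimising the large deviation cost in the tube. For i.i.d.\ steps, $\gamma$ is the taut string between the barriers, and an optimal sequence exists exactly when the slopes of this string lie in $H'(\Theta)$.

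Let $G^0$ be the Gaussian bridge with step variances $H_k''(\theta_k)$, and let $B$ be their sum. For $s\geq0$, define
\begin{gather*}
F_s(z)=e^{-\sum_{k<n}\alpha_kz_k}\,\ind\{a-s\leq\gamma+z\leq b+s\},\\
\sfp(s)=P(a-s\leq S\leq b+s,\ S_n=v),\qquad
\sfg(s)=\frac{e^{-\calI}}{\sqrt{2\pi B}}\,EF_s(G^0).
\end{gather*}

\begin{theorem}\label{thm:tube}
There are $C$ and $n_0$, depending only on $\kappa$, such that the following holds with $r=C\log n$. For any $n\geq n_0$, any barriers and any optimal $(\theta_k)$,
\[
\sfg(0)\leq\bigl(1+\tfrac C{\sqrt n}\bigr)e^{r\|\alpha\|_1}\,\sfp(r),\qquad
\sfp(0)\leq\bigl(1+\tfrac C{\sqrt n}\bigr)e^{r\|\alpha\|_1}\,\sfg(r).
\]
\end{theorem}

The exponent $r\|\alpha\|_1=r\sum_k|\alpha_k|$ is the first-order change in $\calI$ when the barriers move by $r$.

\begin{proof}
We use the change of measure of~\cite{Mal,OV2}. Let $P^\theta$ be the law under which $X_k$ is tilted by $\theta_k$. Under it, the centred walk is $Z=S-\gamma$. Summation by parts gives
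\begin{equation}\label{eq:tilt}
\sfp(s)=e^{-\calI}P^\theta(Z_n=0)\,E^\theta\bigl(F_s(Z)\given Z_n=0\bigr).
\end{equation}
By Lemma~\ref{lem:LLT}, $P^\theta(Z_n=0)=(2\pi B)^{-1/2}(1+O(n^{-1/2}))$.

By optimality, $f=F_0$ is a product of log-concave factors $f_k\leq f_k(0)=1$. The function $f^{+r}$ is a product of the same type, and its factors equal $1$ on $[-r,r]$. Moreover,
\[
f\leq(f^{+r})^{-r},\qquad f^{+r}\leq e^{r\|\alpha\|_1}F_r .
\]
By Lemma~\ref{lem:bary}, the first part of Theorem~\ref{thm:logconcave} applies to $f$, unless $\sfg(0)=0$, in which case the first inequality is trivial. The second part applies to $f^{+r}$, since $C/r\leq\epsilon_0$ for large $n$. Together with~\eqref{eq:tilt}, these give the two inequalities.
\end{proof}

\subsection{One barrier}

\begin{corollary}\label{cor:barrier}
There are $C$ and $n_0$, depending only on $\kappa$ and $\Theta$, such that, for any $n\geq n_0$, any lower barrier $a$, $b\equiv+\infty$, and any optimal $(\theta_k)$,
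\[
n^{-C}\sfg(0)\leq P(S\geq a,\ S_n=v)\leq n^{C}\sfg(0).
\]
\end{corollary}
\begin{proof}
Here $\alpha\geq0$, so that $\|\alpha\|_1\leq|\Theta|$. Write $f=F_0=\prod_kf_k$, and let $r$ be as in Theorem~\ref{thm:tube}.

\medskip\noindent\textbf{Upper bound.} Let $y\in\bbW^0$ be equal to $r$ at times $1,\dots,n-1$. Then $F_r(z)=e^{r\|\alpha\|_1}f(z+y)$. By Lemma~\ref{lem:bary}, the barycentre $m$ of $f$ satisfies $|\langle m,y\rangle|\leq Cr$. Lemma~\ref{lem:tangent} then gives $\sfg(r)\leq e^{Cr}\sfg(0)$, and we conclude by Theorem~\ref{thm:tube}.

\medskip\noindent\textbf{Lower bound.} Under $P^\theta$, each step of $Z$ lies in $[c_1,C_1]$ with probability at least $c_1$, and likewise in $[-C_1,-c_1]$, for suitable constants $c_1,C_1>0$. Let $\ell=\lceil r/c_1\rceil$. Force the first $\ell$ steps into the former interval and the last $\ell$ steps into the latter, at a cost $n^{-C}$. On $\{Z_n=0\}$, both end portions of the path then lie in $[0,Cr]$, and $Z_\ell,Z_{n-\ell}\in[r,Cr]$.

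Given these steps, the event $\{Z_n=0\}$ has probability at least $cn^{-1/2}$. On it, the middle portion is the sum of an interpolation with values in $[r,Cr]$ and of a pinned walk as in Section~\ref{sec:setup}. For $y\in[r,Cr]$,
\[
f_k(y+x)\geq e^{-Cr\alpha_k}f_k^{+r}(x).
\]
Let $g=\prod_{\ell<k<n-\ell}f_k$, and let $\tilde G^0$ be the Gaussian bridge on $[\ell,n-\ell]$. Identity~\eqref{eq:tilt}, Lemma~\ref{lem:bary} and Theorem~\ref{thm:logconcave} give
\[
\sfp(0)\geq n^{-C}e^{-\calI}Eg(\tilde G^0).
\]

It remains to compare $Eg(\tilde G^0)$ with $Ef(G^0)$, which is at most $Eg(G^0)$. Given $G^0_\ell=x$ and $G^0_{n-\ell}=x'$, the middle portion of $G^0$ has the law of $\tilde G^0+y$, where $y$ interpolates between $x$ and $x'$. Since $g$ only involves interior times, we may set $y$ to $0$ at times $\ell$ and $n-\ell$. By Lemma~\ref{lem:bary}, the barycentre $\tilde m$ of $g$ then satisfies $|\langle\tilde m,y\rangle|\leq C(|x|+|x'|)$. Hence, by Lemma~\ref{lem:tangent},
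\[
Ef(G^0)\leq Eg(\tilde G^0)\,E\bigl(e^{C(|G^0_\ell|+|G^0_{n-\ell}|)}\bigr)\leq e^{C\ell}Eg(\tilde G^0).
\]
As $\ell\leq C\log n$, this completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{And} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.
\bibitem{DSW} D.~Denisov, A.~Sakhanenko, V.~Wachtel. First-passage times for random walks with nonidentically distributed increments. \emph{Ann. Probab.} 46 (2018), 3313--3350.
\bibitem{DTW} D.~Denisov, A.~Tarasov, V.~Wachtel. Corrected diffusion approximation for random walks conditioned to stay positive. arXiv:2602.18120.
\bibitem{DW} E.~Dimitrov, X.~Wu. KMT coupling for random walk bridges. \emph{Probab. Theory Related Fields} 179 (2021), 649--732.
\bibitem{Don} D.~L. Donoho. CART and best-ortho-basis: a connection. \emph{Ann. Statist.} 25 (1997), 1870--1911.
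\bibitem{Ein} U.~Einmahl. Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case. \emph{J. Multivariate Anal.} 28 (1989), 20--68.
\bibitem{KMT} J.~Koml\'os, P.~Major, G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I, II. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131; 34 (1976), 33--58.
\bibitem{LH} Y.~Lv, W.~Hong. Quenched small deviation for the trajectory of a random walk with time-inhomogeneous random environment. arXiv:2111.00268.
\bibitem{Mal} B.~Mallein. Maximal displacement of a branching random walk in time-inhomogeneous environment. \emph{Stochastic Process. Appl.} 125 (2015), 3958--4019.
\bibitem{MZ} D.~M. Mason, H.~H. Zhou. Quantile coupling inequalities and their applications. \emph{Probab. Surv.} 9 (2012), 439--479.
\bibitem{Mog} A.~A. Mogulskii. Small deviations in a space of trajectories. \emph{Theory Probab. Appl.} 19 (1974), 726--736.
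\bibitem{OV1} S.~Ott, Y.~Velenik. Finite-time trajectorial estimates for inhomogeneous random walks. arXiv:2511.09274.
\bibitem{OV2} S.~Ott, Y.~Velenik. Random walk conditioned to stay above a non-flat floor: curvature effects. arXiv:2511.09280.
\bibitem{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
\bibitem{Roy} T.~Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.
\bibitem{Sak} A.~I. Sakhanenko. Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. \emph{Trudy Inst. Mat. (Novosibirsk)} 3 (1984), 4--49.
\bibitem{Zai} A.~Yu. Zaitsev. Multidimensional version of a result of Sakhanenko in the invariance principle for vectors with finite exponential moments. I--III. \emph{Theory Probab. Appl.} 45--46 (2001--2002).
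\end{thebibliography}

\end{document}
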